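\documentclass[12pt]{amsart}

\title[Conformal dimension by random detours]{Random detours and conformal dimension greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L10; Secondary 51F99, 20F67, 28A78.}

\usepackage{amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\diam}{diam}
\newcommand{\dimC}{\dim_{\mathcal{C}}}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CU}{\mathcal{U}}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Mackay's theorem that complete, doubling,
annularly linearly connected metric spaces have conformal dimension
greater than one. The proof reroutes a single path around randomly
chosen balls at finitely many scales, and it yields an explicit lower bound.
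\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The \emph{conformal dimension} $\dimC(X)$ of a metric space $X$,
which goes back to Pansu~\cite{Pan89}, records how far the
Hausdorff dimension of $X$ can be lowered by a quasi-symmetric change of
metric. A space containing an arc has conformal dimension at least one.
Mackay~\cite[Theorem~1.1]{Mac10} proved that it exceeds one by a definite
amount when the space is complete, doubling, and free of local cut points in a
scale-invariant sense. We give a new proof of his theorem, in the following
explicit form. (Definitions are in Section~\ref{sec-background}.)

\begin{thm}\label{thm-main}
Let $(X,d)$ be a complete, $N$-doubling, $L$-annularly linearly connected
metric space with more than one point, and let
$M=N^{\lceil 6+2\log_2 L\rceil}$. Then
\[
 \dimC(X)\ \geq\ \frac{\log M}{\log (M-1)}\ >\ 1.
\]
\end{thm}

The theorem was motivated by a question of Bonk and
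Kleiner~\cite[Problem~6.2]{BK05} about hyperbolic groups. Mackay showed that a
non-empty, connected boundary without local cut points satisfies the hypotheses
above, and hence has conformal dimension greater than
one~\cite[Corollary~1.2]{Mac10}; we have nothing to add to that deduction.
His result later supplied one direction of the characterization, by Carrasco and
Mackay~\cite{CM22}, of the hyperbolic groups without $2$-torsion that have
conformal dimension one.

The proof in \cite{Mac10} splits an arc into two, over and over, to produce a
Cantor set of quantitatively separated quasi-arcs. Each splitting needs a
topological unzipping argument, Tukia's theorem on straightening
arcs~\cite{Tuk96,Mac08}, and two arguments by Gromov--Hausdorff
compactness, which leave the final constant inexplicit. The splitting
method is developed further in \cite{Mac14}. We know of no earlier proof
of the theorem that avoids it.

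\subsection*{Outline of proof}
A family of paths bounds conformal dimension from below as soon as each
small ball is met by only a small proportion of the family. For this the paths
need not be disjoint, or even injective. So we never separate paths from one
another, and only move them away from balls.

At each scale, color a net with $M$ colors so that points of the same color are
far apart. Choose one color at random, and reroute the path around the balls
centered at points of that color. Annular linear connectivity provides the
detours, and they are too far apart to interact. Working from large scales to
small, later detours are too small to undo earlier ones. Any given point
thus has an independent chance $1/M$, at every scale, of being put out of the
path's reach. The outcome is the following.

\begin{thm}\label{thm-paths}
Let $X$ and $M$ be as in Theorem~\ref{thm-main}, and put $\lam=20L^2$ and
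$r_k=\lam^{-k}$. Suppose that $a,b\in X$ are joined by a path and $d(a,b)=1$, and let
\[
 K=\{x\in X: \tfrac15\leq d(a,x)\leq\tfrac25\}.
\]
For every $n\geq0$ there are paths $\gam_\omega$ from $a$ to $b$, indexed by
$\omega\in\{1,\dots,M\}^n$, with the following property. If $z\in K$ and
$0\leq k\leq n$, then the proportion of indices $\omega$ for which
$\gam_\omega$ meets $B(z,2r_k)$ is at most $(1-1/M)^k$.
\end{thm}

We prove this in Section~\ref{sec-detours}. In Section~\ref{sec-bound} we deduce
Theorem~\ref{thm-main} by averaging over $\omega$ and using H\"older's
inequality. Since $K$ is compact, only finite covers need to be considered, and
so no limit of paths is ever taken. The method does not produce the Cantor set of quasi-arcs
of \cite[Theorem~1.4]{Mac10}, which is a separate conclusion of that paper.

Several ingredients are borrowed, although all are proved here.
The plan of spreading out a family of curves and then applying a length--volume
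estimate is that of \cite{Mac10}, and Section~\ref{sec-bound} is a finite version
of Pansu's argument, as formulated by Bourdon~\cite[Lemma~1.6]{Bou95}.
The closest precedent for Section~\ref{sec-detours} is the work of Mackay and
Sisto~\cite{MS20}, who build a quasi-arc avoiding a given family of obstacles of
many sizes; a detour around one ball also appears in \cite[Section~4]{Mac14}.
Colored nets are familiar from Assouad's embedding theorem~\cite{Ass83}, and
testing Hausdorff dimension by independent random deletions at each scale is a
classical idea in probability; see Hawkes~\cite{Haw81}. Our contribution is to
choose the obstacles at random, which makes the splitting of arcs unnecessary.

\section{Background}\label{sec-background}

\subsection{Definitions}
We write $B(x,r)$ and $\overline B(x,r)$ for the open and closed balls of $(X,d)$, and
$A(z,r,R)=\{x: r\leq d(z,x)\leq R\}$. A \emph{path} is a continuous map from a compact
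interval; we use the same symbol for its image.

The space $X$ is \emph{$N$-doubling} if each ball of radius $r$ has a cover by at most
$N$ balls of radius $r/2$. We take $N\geq2$ to be an integer.
Bounded subsets of such a space are totally bounded, so if $X$ is also complete
then its closed, bounded subsets are compact.

\begin{defn}[\cite{Mac10}]\label{defn-alc}
Let $L\geq1$. A metric space $X$ is \emph{$L$-annularly linearly connected} if it
is connected and, for all $z\in X$ and $r>0$, any two points of $A(z,r,2r)$ lie on an
arc contained in $A(z,r/L,2Lr)$.
\end{defn}

A metric $\rho$ on $X$ is \emph{quasi-symmetric} to $d$ if there is a homeomorphism
$\eta:[0,\infty)\to[0,\infty)$ such that, for all $u,v,x\in X$ and $t\geq0$,
\[
 d(u,x)\leq t\,d(u,v)\quad\Longrightarrow\quad \rho(u,x)\leq\eta(t)\,\rho(u,v).
\]
The two metrics then define the same topology; see \cite[Chapter~10]{Hei01}.
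By definition, $\dimC(X)$ is the infimum of the Hausdorff dimension of $(X,\rho)$
over all such $\rho$. Balls will always be taken with respect to $d$, and
$\diam_\rho$ denotes diameter with respect to $\rho$.

\subsection{Colored nets}
From now on $M$, $\lam$, $r_k$ and $K$ are as in Theorem~\ref{thm-paths}.
For each $k\geq0$, fix a maximal subset $Z_k\subset K$ whose points are pairwise at distance
at least $r_k$. By maximality, the balls $B(z,r_k)$ with $z\in Z_k$ cover $K$.

\begin{lem}\label{lem-nets}
We have $|Z_k|\leq M^k$ for all $k\geq 0$. For $k\geq1$ there is a coloring
$c_k:Z_k\to\{1,\dots,M\}$ in which distinct points of the same color are at distance
at least $\lam r_k$.
\end{lem}

\begin{proof}
Let $k\geq1$. Applying the doubling condition $\lceil 6+2\log_2L\rceil$ times, we can cover any
ball of radius $r_{k-1}=\lam r_k$ by $M$ balls of radius at most
$\lam r_k/(64L^2)<r_k/2$. Hence a ball of radius $r_{k-1}$ contains at most $M$ points of $Z_k$.
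It follows that $|Z_k|\leq M|Z_{k-1}|$, while $|Z_0|=1$ because $K$ has diameter less than one.

Now color the points of $Z_k$ one at a time. When we reach $z$, at most $M-1$
other points of $Z_k$ lie in $B(z,\lam r_k)$, so we can give $z$ a color that none of them has.
\end{proof}

\section{Rerouting paths}\label{sec-detours}

We first carry out the detours at a single scale.

\begin{lem}\label{lem-detour}
Let $X$ be $L$-annularly linearly connected, let $s>0$, and let $S\subset X$ be a finite
set whose points are pairwise more than $3L^2s$ apart. Let $\gam$ be a path whose
endpoints are at distance at least $Ls$ from every point of $S$. Then there is a path $\gam'$ with
the same endpoints that misses $B(z,s)$ for every $z\in S$, and each of whose points
is within $3L^2s$ of $\gam$.
\end{lem}

\begin{proof}
Treat the points $z\in S$ in turn. If the current path misses $\overline B(z,Ls)$,
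do nothing. Otherwise, let $x$ and $y$ be its positions at the first and last times it is in this ball.
The endpoints are not in $B(z,Ls)$, so $d(z,x)=d(z,y)=Ls$.
By Definition~\ref{defn-alc} with $r=Ls$, there is a path from $x$ to $y$ in
$A(z,s,2L^2s)$. Substitute this detour for the part of the path between those two times.
The result misses $B(z,s)$.

For any other $z'\in S$, the detour stays at distance greater than
$3L^2s-2L^2s\geq Ls$ from $z'$, and so misses $\overline B(z',Ls)$. This has two
consequences. First, a ball $B(z',s)$ that has been cleared stays clear.
Second, at each step the point $x$ is not on an earlier detour, so it is on the original path $\gam$.
Every point of the new detour is therefore within $2L^2s+Ls\leq3L^2s$ of $\gam$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-paths}]
Fix $\omega=(\omega_1,\dots,\omega_n)$, and let $S_j\subset Z_j$ be the set of
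points of color $\omega_j$. Let $\gam^0$ be a path from $a$ to $b$. For $j=1,\dots,n$,
obtain $\gam^j$ from $\gam^{j-1}$ by Lemma~\ref{lem-detour}, with $S=S_j$ and $s=4r_j$.
The lemma applies because points of $S_j$ are at least $20L^2r_j>3L^2s$ apart, and because
$a$ and $b$ are at distance at least $\frac15\geq4Lr_1\geq Ls$ from $K$.
Set $\gam_\omega=\gam^n$.

For $1\leq j\leq n$, the path $\gam^j$ misses $B(y,4r_j)$ for every $y\in S_j$, and
each point of $\gam_\omega$ is within
\[
 \sum_{i>j}12L^2r_i=\frac{12L^2}{\lam-1}\,r_j<r_j
\]
of $\gam^j$. Thus
\begin{equation}\label{eq-avoid}
 \gam_\omega\cap B(y,3r_j)=\emptyset
 \quad\text{whenever $y\in Z_j$ and $c_j(y)=\omega_j$.}
\end{equation}

Now let $z\in K$ and $0\leq k\leq n$. For each $1\leq j\leq k$ choose $y_j\in Z_j$ with
$d(z,y_j)<r_j$, independently of $\omega$. Then $B(z,2r_k)\subset B(y_j,3r_j)$.
By \eqref{eq-avoid}, the path $\gam_\omega$ can meet $B(z,2r_k)$ only if
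$\omega_j\neq c_j(y_j)$ for all $1\leq j\leq k$. The proportion of $\omega$ satisfying these
$k$ conditions is $(1-1/M)^k$.
\end{proof}

\section{The lower bound on conformal dimension}\label{sec-bound}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take distinct points $o,b\in X$. As $X$ is connected, some $a\in X$ has
$d(o,a)=\frac12d(o,b)$, and by Definition~\ref{defn-alc} a path joins $a$ to $b$.
Rescaling $d$ changes none of $L$, $N$ and $\dimC(X)$, so we may assume that $d(a,b)=1$.
We are then in the setting of Theorem~\ref{thm-paths}, and $K=A(a,\frac15,\frac25)$ is compact.

Let $\rho$ be a metric quasi-symmetric to $d$, with control function $\eta$.
Fix $p$ with $1<p<\log M/\log(M-1)$, so that
\[
 \theta:=(M-1)M^{-1/p}<1.
\]
It suffices to show that $K$ has positive $p$-dimensional Hausdorff measure with respect to $\rho$.
If this measure were zero then, by slightly enlarging the sets in a cover and using compactness,
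we could make
\[
 E:=\sum_{U\in\CU}(\diam_\rho U)^p
\]
arbitrarily small, with $\CU$ a finite cover of $K$ by open subsets of $X$ that meet $K$.
So fix such a cover with $E<\infty$. We bound $E$ from below, independently of $\CU$.

\smallskip
\emph{Passing to balls of the nets.}
Given $U\in\CU$, choose $u\in U\cap K$. Since $X$ has no isolated points, there is a least
$k\geq0$ such that some $v\in U$ has $d(u,v)\geq r_{k+1}$. Then $U\cap K\subset B(u,r_k)$:
this holds by minimality if $k\geq1$, and because $K$ has $d$-diameter less than one if $k=0$.
Choose $z\in Z_k$ with $d(u,z)<r_k$, and replace $U$ by the ball $B=B(z,2r_k)$, which
contains $U\cap K$. Each $x\in B$ has $d(u,x)<3r_k\leq3\lam\,d(u,v)$, so by quasi-symmetry
\[
 \diam_\rho B\leq H\diam_\rho U,\qquad\text{where } H=2\eta(3\lam).
\]

Let $\CB_k$ be the set of balls obtained with a given value of $k$, without repetitions,
and let $n$ be the largest value that occurs. Together $\CB_0,\dots,\CB_n$ cover $K$.
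We have $\sum_{B\in\CB_k}(\diam_\rho B)^p\leq H^pE$, and $|\CB_k|\leq M^k$ by
Lemma~\ref{lem-nets}. H\"older's inequality gives
\begin{equation}\label{eq-holder}
 \sum_{B\in\CB_k}\diam_\rho B\ \leq\ M^{k(1-1/p)}HE^{1/p}.
\end{equation}

\smallskip
\emph{Averaging over paths.}
The spheres $\{x:d(a,x)=\frac15\}$ and $\{x:d(a,x)=\frac25\}$ are disjoint and compact,
so the $\rho$-distance $\delta$ between them is positive. Any path $\gam$ from $a$ to $b$ has a
subpath in $K$ from a point $x$ of the first sphere to the second. The function
$\rho(x,\cdot)$ is $1$-Lipschitz for $\rho$ and maps this subpath onto an interval
of length at least $\delta$. That interval is covered by the images of those of our balls that meet $\gam$, so
\[
 \delta\ \leq\ \sum_{k=0}^n\ \sum_{\substack{B\in\CB_k\\ B\cap\gam\neq\emptyset}}\diam_\rho B.
\]
Average this inequality over the paths $\gam_\omega$ of Theorem~\ref{thm-paths}, and then
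apply \eqref{eq-holder}:
\[
 \delta\ \leq\ \sum_{k=0}^n\Big(1-\frac1M\Big)^k\sum_{B\in\CB_k}\diam_\rho B
 \ \leq\ HE^{1/p}\sum_{k=0}^n\theta^k\ \leq\ \frac{HE^{1/p}}{1-\theta}.
\]
Hence $E\geq\big(\delta(1-\theta)/H\big)^p$, a positive number that does not depend on $\CU$.

Thus $(X,\rho)$ has Hausdorff dimension at least $p$. Letting $p$ increase to
$\log M/\log(M-1)$ and taking the infimum over $\rho$ proves the theorem.
\end{proof}

\end{document}
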